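# A short proof of the matched projection theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tian, Xu and Fu attached to every idempotent $Q$ on a Hilbert $C^*$-module a projection $m(Q)$. They proved that $(m(Q),Q)$ is a quasi-projection pair, that $Q=W^{-1}m(Q)W$ for some $W$ with $\|1-W\|<1$, and that $m(Q)$ has a closed formula in terms of $|Q^*|$. We give a one-page proof, starting from the real and imaginary parts of the equation $(2Q-1)^2=1$. The proof produces a $W$ for which $\|1-W\|$ is as small as possible. It also gives short proofs of the known distance formulas and shows that $m$ is $1$-Lipschitz, which answers a question of Tian, Xu and Fu.

## 1. Introduction

### The theorem

Let $H\neq0$ be a Hilbert $C^*$-module, and let $\mathcal L(H)$ be the unital $C^*$-algebra of adjointable operators on $H$. A *projection* is a self-adjoint idempotent. We write $|X|=(X^*X)^{1/2}$, and $P_{\mathcal R(X)}$ for the projection onto the range of $X$ when it exists. The Moore–Penrose inverse $X^\dagger$, when it exists, is the unique $Y$ such that $XYX=X$, $YXY=Y$, and $XY$ and $YX$ are self-adjoint.

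A projection $P$ and an idempotent $Q$ form a *quasi-projection pair* if

$$
\begin{gathered}
PQ^*P=PQP,\qquad PQ^*(1-P)=-PQ(1-P),\\
(1-P)Q^*(1-P)=(1-P)Q(1-P).
\end{gathered}\tag{1}
$$

The following is the main result of [TXF] (Theorem 3.1, Definition 3.2 and Theorem 3.4 there).

**Theorem 1 (Tian–Xu–Fu).** *For every idempotent $Q\in\mathcal L(H)$ there are a projection $P$ and an invertible $W$ in $\mathcal L(H)$ with the following properties.*

**(a)** *$(P,Q)$ is a quasi-projection pair, $Q=W^{-1}PW$, and $\|1-W\|<1$. In particular, $P$ and $Q$ are homotopic as idempotents.*

**(b)** *We have $|Q^*|^\dagger=\big(P_{\mathcal R(Q)}P_{\mathcal R(Q^*)}P_{\mathcal R(Q)}\big)^{1/2}$ and*

$$
P=\tfrac12\,(|Q^*|+Q^*)\,|Q^*|^\dagger\,(|Q^*|+1)^{-1}\,(|Q^*|+Q).\tag{2}
$$

**(c)** *Write $Q=\begin{pmatrix}1&A\\0&0\end{pmatrix}$ on $H=\mathcal R(Q)\oplus\mathcal N(Q^*)$, and put $D_1=(1+AA^*)^{1/2}$. Then*

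$$
P=\frac12\begin{pmatrix}1+D_1^{-1}&D_1^{-1}A\\ A^*D_1^{-1}&A^*[D_1(D_1+1)]^{-1}A\end{pmatrix}.\tag{3}
$$

The matrix (3) is the definition of the *matched projection* $m(Q)$ in [TXF].

### Previous proofs

**The block-matrix proof.** In [TXF], the matrix (3) and a triangular matrix $W$ are written down, and (a) is checked by block multiplication. Formula (2) then takes a longer calculation, in which the blocks are extended to operators on $H$ and recombined.

**The polar decomposition.** Corach, Porta and Recht [CPR] observed that in the polar decomposition $2Q-1=\rho\lambda$, uniqueness forces $\rho=\rho^*$ and $\rho\lambda=\lambda^{-1}\rho$. Taking a second square root gives $2Q-1=\lambda^{-1/2}\rho\lambda^{1/2}$. After rescaling $\lambda^{1/2}$, this yields (a) for the projection $(1+\rho)/2$. It is the shortest earlier route to (a) that I know, but it does not by itself give (b) or (c).

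**The identification.** Andruchow [A] proved, on Hilbert space, that $(1+\rho)/2=m(Q)$. He shows that both equal the midpoint of the geodesic from $P_{\mathcal R(Q)}$ to $P_{\mathcal R(Q^*)}$, which he computes using a four-space canonical form of $Q$. Using Davis's symmetry, he also identifies the symmetry of this midpoint with the unitary part of $Q+Q^*-1$. That symmetry, and its equality with $\rho$, appeared earlier in work of Y. Li and coauthors on $J$-positive idempotents; see [LCW, LZW].

### What is new

The description $2m(Q)-1=\operatorname{sgn}(Q+Q^*-1)$ is therefore known, and I do not claim it. The contribution is a direct proof of all of Theorem 1 that takes this description as its starting point. It works because $D=|Q+Q^*-1|$ commutes with $Q$ and $Q^*$, so it can be handled like a scalar. The polar factor $\lambda$ commutes with $Q$ only when $Q$ is a projection. There are two new steps.

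1. Dividing the standard intertwiner of two idempotents by $1+D$ gives $W$, with $\|1-W\|$ computed exactly in one line.
2. The identity $|Q^*|^2=D|Q^*|$ reduces (2) to a two-line cancellation.

For (a) alone, the gain over the polar route is modest: we need one square root, no uniqueness argument and no final rescaling. The main gain is for the whole theorem. The block verifications and the recombination in [TXF] disappear, as do the canonical form and the geodesics in [A]. Matrices appear only to read off (3).

Section 3 uses the same identities to reprove the distance results of [TXF] and [ZTX]. It also proves two statements that are new to my knowledge: our $W$ is optimal, and $m$ is $1$-Lipschitz.

We use only the Neumann series and the continuous functional calculus of a self-adjoint element. In particular, a positive element $h$ has a unique positive square root, this root commutes with everything that commutes with $h$, and a product of commuting positive elements is positive. No result from the references is used in the proofs.

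## 2. Proof of Theorem 1

### Part (a)

Put

$$
T=2Q-1,\qquad S=Q+Q^*-1,\qquad K=Q-Q^*.
$$

Both $S+K=T$ and $S-K=T^*$ have square $1$. Subtracting and adding these two equations gives

$$
SK=-KS,\qquad S^2=1-K^2=1+K^*K.
$$

Hence $D=|S|=(1-K^2)^{1/2}$ satisfies $D\ge1$ and commutes with $S$ and $K$, so also with $Q$ and $Q^*$. Define

$$
\boxed{\;J=D^{-1}S,\qquad P=\tfrac12(1+J),\qquad W=1+(1+D)^{-1}JK.\;}
$$

Then $J=J^*$ and $J^2=1$, so $P$ is a projection.

Since $J$ commutes with $S$ and anticommutes with $K$, we have $JTJ=T^*$, that is, $JQJ=Q^*$. Multiplying on the left and right by $P$ or $1-P$ gives (1), because $JP=PJ=P$ and $J(1-P)=(1-P)J=-(1-P)$.

Since $JS=D$, we have $(1+D)W=1+JT$. Also

$$
(1+JT)T=T+J=J(1+JT).
$$

Therefore $WT=JW$, that is, $WQ=PW$. Finally,

$$
(1-W)^*(1-W)=(1+D)^{-2}K^*K=(D-1)(D+1)^{-1},
$$

and so

$$
\|1-W\|^2=\frac{\|D\|-1}{\|D\|+1}<1.\tag{4}
$$

Thus $W_s=1+s(W-1)$ is invertible for $0\le s\le1$, and $W_s^{-1}PW_s$ is a norm-continuous path of idempotents from $P$ to $Q$. $\square$

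### Part (b)

Put $B=|Q^*|$. Since $QS=QQ^*$, the element $QJ=D^{-1}QQ^*$ is positive. Its square is $(QJ)(QJ)^*=QQ^*$. Hence

$$
B=QJ=JQ^*,\qquad B^2=DB.\tag{5}
$$

It follows that $R=D^{-1}B=QS^{-1}$ is a projection. Its range is that of $Q$, so $R=P_{\mathcal R(Q)}$. Since $B=DR$, the inverse $B^\dagger$ exists and equals $D^{-1}R\ge0$. Exchanging $Q$ and $Q^*$ leaves $S$ unchanged, so $P_{\mathcal R(Q^*)}=Q^*S^{-1}=S^{-1}Q$. Therefore

$$
R\,P_{\mathcal R(Q^*)}\,R=QS^{-2}QR=D^{-2}R=(B^\dagger)^2,
$$

which is the first assertion.

By (5),

$$
B+Q^*=2PB,\qquad B+Q=2BP,\qquad (B+1)^{-1}B=B(D+1)^{-1}.
$$

So the right side of (2) is

$$
2P\,BB^\dagger B\,(D+1)^{-1}P=2PBP\,(D+1)^{-1}.
$$

This equals $P$, because

$$
2PBP=P(QJ+JQ^*)P=P(Q+Q^*)P=P(1+DJ)P=P(1+D).\qquad\square
$$

### Part (c)

The projection $R=QS^{-1}=S^{-1}Q^*$ has range $\mathcal R(Q)$ and kernel $\mathcal N(Q^*)$. This gives the stated decomposition of $H$, in which a summand may be zero. In this decomposition,

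$$
S=\begin{pmatrix}1&A\\A^*&-1\end{pmatrix},\qquad S^2=\begin{pmatrix}1+AA^*&0\\0&1+A^*A\end{pmatrix}.
$$

Thus $D=\operatorname{diag}(D_1,D_2)$ with $D_2=(1+A^*A)^{1/2}$, and $DS=SD$ gives $D_1A=AD_2$. Hence

$$
2P=1+D^{-1}S=\begin{pmatrix}1+D_1^{-1}&D_1^{-1}A\\A^*D_1^{-1}&1-D_2^{-1}\end{pmatrix}.
$$

This is (3), since

$$
A^*[D_1(D_1+1)]^{-1}A=(D_2^2-1)[D_2(D_2+1)]^{-1}=1-D_2^{-1}.\qquad\square
$$

**Sources of the ingredients.** The element $1+JT=2[PQ+(1-P)(1-Q)]$ is the intertwiner commonly used for nearby idempotents; see [Bl, §4.3]. Our normalization of it is modelled on the identity $\tanh(\theta/2)=\sinh\theta/(1+\cosh\theta)$. It is a hyperbolic analogue of the Foldy–Wouthuysen transformation [FW]. The formula $P_{\mathcal R(Q)}=QS^{-1}$, recovered in part (b), is classical; see [Ko].

## 3. Consequences

The following properties are Theorems 3.6, 3.7 and 3.14 of [TXF].

**Corollary 2.** *We have $m(Q^*)=m(Q)$ and $m(1-Q)=1-m(Q)$. Also, $m(\pi(Q))=\pi(m(Q))$ for every unital $*$-homomorphism $\pi:\mathcal L(H)\to\mathcal L(H')$.*

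*Proof.* We have $2m(Q)-1=|S|^{-1}S$. Replacing $Q$ by $Q^*$, $1-Q$ or $\pi(Q)$ replaces $S$ by $S$, $-S$ or $\pi(S)$, respectively. $\square$

**Theorem 3.** *Let $Q\neq0$ be an idempotent, and put $q=\|Q\|$.*

**(i)** *For every projection $F$,*

$$
\|Q-F\|\ \ge\ \|Q-m(Q)\|=\tfrac12\Big(q-1+\sqrt{q^2-1}\Big).
$$

**(ii)** *If $Q=V^{-1}FV$ for some projection $F$ and some invertible $V$, then*

$$
\|1-V\|\ \ge\ \|1-W\|=\sqrt{\frac{q-1}{q+1}},
$$

*where $W$ is the operator of Section 2.*

The equality in (i) is [TXF, Theorem 4.17], and the inequality is proved in [ZTX, §2.1]. Both proofs compute eigenvalues of matrix-valued functions. For comparison with (ii), the bound on $\|1-W\|$ obtained in [TXF] is $\sqrt{q/(q+1)}$. The norms of $S$, $K$ and $T$ that we compute along the way are classical; see [Bu].

*Proof.* In the decomposition of part (c), $QQ^*=\operatorname{diag}(1+AA^*,0)$. Since $Q\ne0$, this gives

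$$
q=\sqrt{1+\|A\|^2}=\|D\|,\qquad k:=\|K\|=\sqrt{q^2-1}.
$$

Put $t=q+k$, so that $t^{-1}=q-k$.

The element $X=JK$ is self-adjoint, with $X^2=K^*K$ and $JXJ=-X$. Its spectrum is therefore symmetric about $0$, lies in $[-k,k]$, and contains $k$. Moreover,

$$
JT=D+X=f(X),\qquad f(x)=\sqrt{1+x^2}+x.
$$

We have $|f(x)|\le f(|x|)$ and $|f(x)-1|\le f(|x|)-1$. So on $[-k,k]$ both $|f|$ and $|f-1|$ attain their maxima at $k$. Since $J$ is unitary,

$$
\|T\|=t,\qquad 2\|Q-P\|=\|T-J\|=\|JT-1\|=t-1.
$$

For any projection $F$,

$$
2\|Q-F\|=\|T-(2F-1)\|\ge t-1.
$$

This proves (i).

The equality in (ii) is (4). For the inequality we may assume that $r=\|1-V\|<1$. Then

$$
t=\|V^{-1}(2F-1)V\|\le\frac{1+r}{1-r}.
$$

Consequently

$$
r^2\ge\Big(\frac{t-1}{t+1}\Big)^2=\frac{t+t^{-1}-2}{t+t^{-1}+2}=\frac{q-1}{q+1}.\qquad\square
$$

Problem 4.1 of [TXF] asks under what conditions $\|m(Q)-m(Q')\|\le\|Q-Q'\|$. The inequality is proved there when one idempotent is a projection (Theorem 4.6) and for one special family of pairs (Theorem 4.8). In fact it always holds. The argument is the Sylvester-equation method of Davis and Kahan [DK], which we give in full.

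**Theorem 4.** *For all idempotents $Q,Q'\in\mathcal L(H)$,*

$$
\|m(Q)-m(Q')\|\le\|\operatorname{Re}(Q-Q')\|\le\|Q-Q'\|.
$$

*Proof.* Let $S',D',J'$ be the elements associated with $Q'$. Put

$$
Y=J-J'=2\big(m(Q)-m(Q')\big),\qquad E=S-S'=2\operatorname{Re}(Q-Q').
$$

Using $DJ=S$, $JS=D$ and their primed versions, we get

$$
DY+YD'=S-DJ'+JD'-S'=E-JEJ'.
$$

Let $c=\max(\|D\|,\|D'\|)$. Then

$$
2cY=(c-D)Y+Y(c-D')+E-JEJ'.
$$

Since $1\le D\le c$ and $1\le D'\le c$, both $c-D$ and $c-D'$ have norm at most $c-1$. Hence

$$
2c\|Y\|\le2(c-1)\|Y\|+2\|E\|,
$$

so $\|Y\|\le\|E\|\le 2\|Q-Q'\|$. $\square$
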